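\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\head}[1]{\bigskip\noindent\textsf{\textbf{#1}}\ }
\newcommand{\pf}{\medskip\textit{Proof.}\ }

\begin{document}
\title[Finding Best Complete Approximations]{Finding Best Complete
Approximations of Preference Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A best complete approximation of a preference relation on $n$ alternatives
is a complete preference relation nearest to it in the top-difference metric
of Nishimura and Ok. We describe these approximations recursively for
arbitrary preferences, and settle the complexity of finding them. Computing
the minimum distance is $\mathrm{FP}^{\mathrm{NP}}$-complete, even for the
Pareto ordering of two individuals. Nevertheless, the problem has a fully
polynomial approximation scheme: relative error $2^{-b}$ can be reached in
time $2^{O(\sqrt b\log^2b)}n^{O(1)}$. Under the Exponential Time Hypothesis,
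this exponent is optimal up to its logarithmic factor. The same description
yields the best complete approximations of all interval orders and
semiorders, and an exact formula, for every $n$, for the covering radius of
the set of complete preferences.
\end{abstract}

\maketitle

\section{Introduction}

An incomplete preference relation often has to be replaced by a complete
one. A committee that agrees only on some comparisons may still have to
publish a ranking, and an analyst with partial data may wish to use a model
that calls for a utility function. If preferences matter through the choices
they induce, the replacement should disturb those choices as little as
possible.

Nishimura and Ok \cite{NO} turned this requirement into an optimization
problem. Let $X$ be a set of $n$ alternatives, and let $M(S,\succsim)$ be
the set of maximal elements of a menu $S$ under a preference relation
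$\succsim$. The \textit{top-difference semimetric} of \cite{NO1} is
\[
D(\succsim,\trianglerighteq):=\sum_{S\subseteq X}
|M(S,\succsim)\,\triangle\,M(S,\trianglerighteq)|.
\]
A \textit{best complete approximation} (\textsl{bca}) of $\succsim$ is a
complete preference relation that minimizes $D(\succsim,\cdot)$. We write
$\iota(\succsim)$ for the minimum distance, which is proposed in \cite{NO}
as a measure of indecisiveness.

It is shown in \cite{NO} that every \textsl{bca} is a completion, and that
the \textsl{bca}s are the completions that maximize a certain index. That
paper also gives a sufficient condition for the solution to be the
\textit{canonical completion}, which is formed by repeatedly removing all
maximal elements. When the condition fails, one is left with a search over a
possibly exponential number of completions. Three questions about finite
alternative spaces are accordingly raised in \cite[Section 6]{NO}. How can a
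\textsl{bca} be computed? What are the \textsl{bca}s of semiorders and
interval orders? And how large can $\iota(\succsim)$ be? We answer all
three.

Our starting point is a structure theorem (Section 3). \textit{Every}
\textsl{bca} \textit{has an indifference class that is a maximal antichain
and is preceded by only logarithmically many alternatives, each strictly
preferred to more than a quarter of that class.} We call such a set of
preceding alternatives an \textit{elite}. The logarithmic bound alone would
leave $n^{O(\log n)}$ candidates. The domination property, combined with a
counting argument of entropy type, shows that there are only polynomially
many.

This leads to the main result (Section 4.1). \textit{For every preference
relation, a complete preference relation whose distance from it is within a
factor $1+\varepsilon$ of the minimum can be found in time polynomial in $n$
and subpolynomial in $1/\varepsilon$.}\footnote{The closest algorithmic work
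concerns a different problem, the aggregation of several linear orders under
choice-based distances. Lu and Boutilier \cite{LB} and Aveni, Crippa and
Principi \cite{ACP} obtain polynomial-time approximation schemes for it by
discarding low positions. We use that idea too, but truncation followed by
exhaustive search does not give a fully polynomial scheme.} Section 4.2
shows that little more can be hoped for. \textit{The exact problem is
NP-hard, even for the Pareto ordering of two linear orders}, and the
dependence of our algorithm on $\varepsilon$ is nearly optimal under the
Exponential Time Hypothesis.

Section 5 takes up the other two questions. For interval orders, the
structure theorem reduces to a recursion that describes all \textsl{bca}s
and is solved in $O(n^3)$ arithmetic operations. The largest value of
$\iota$ turns out to be $2^{n-2}(n-\sqrt n+O(1))$, and we determine it
exactly for every $n$. The longer proofs are collected in Section 7.

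\section{Preliminaries}

\subsection{Terminology}

Throughout, $X$ is a set of $n\geq2$ alternatives, and logarithms are to
base 2.

\head{Preference Relations.} A \textbf{preference relation} $\succsim$ is a
reflexive and transitive binary relation on $X$, with asymmetric part
$\succ$. It is \textbf{complete} if it compares any two alternatives. We put
$x^\uparrow:=\{y\in X:y\succ x\}$ and abbreviate $M(Y,\succsim)$ to $M(Y)$.
An \textbf{antichain} is a set no two members of which are related by
$\succ$. A subset $R$ of $Y\subseteq X$ is an \textbf{upper set} of $Y$ if
$x^\uparrow\cap Y\subseteq R$ for every $x\in R$.

\head{Layerings.} A \textbf{layering} of $Y\subseteq X$ is an ordered
partition $(N_1,\dots,N_h)$ of $Y$ in which $x$ lies in an earlier layer
than $y$ whenever $x\succ y$. Empty layers are always deleted. If $p(x)$ is
the number of alternatives in layers earlier than that of $x$, the
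\textbf{weight} of $x$ is $2^{-p(x)}$. The \textbf{value} of a layering is
the sum of its weights. We denote the largest value of a layering of $Y$ by
$V(Y)$, with $V(\varnothing):=0$, and call a layering \textbf{optimal} if it
has this value. Note that $|M(Y)|\leq V(Y)\leq|Y|$.

\subsection{The Dual Problem}

We identify a layering of $X$ with the complete preference relation whose
indifference classes, from best to worst, are its layers. The one result we
need from \cite{NO} is the following part of its Theorem 2: \textsl{if
$\succsim^*$ is a bca of $\succsim$, then $x\succ y$ implies $x\succ^*y$.}
Thus every \textsl{bca} is a layering.

If $\trianglerighteq$ is a layering, then $M(S,\trianglerighteq)\subseteq
M(S)$ for all $S$. An alternative $x$ belongs to the first of these sets for
$2^{n-1-p(x)}$ menus, and to the second for $2^{n-1-|x^\uparrow|}$ menus.
Hence
\begin{equation}\label{dist}
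D(\succsim,\trianglerighteq)=2^{n-1}\sum_{x\in X}
\bigl(2^{-|x^\uparrow|}-2^{-p(x)}\bigr),
\end{equation}
and every term of the sum is nonnegative. It follows that the \textsl{bca}s
of $\succsim$ are exactly the optimal layerings of $X$, and that
\begin{equation}\label{dual}
\iota(\succsim)=2^{n-1}\Bigl(\sum_{x\in X}2^{-|x^\uparrow|}-V(X)\Bigr).
\end{equation}
This is the duality theorem of \cite{NO}, where $2^nV(X)$ is called the
index of $\succsim$.

\section{The Structure of Best Complete Approximations}

\subsection{The Structure Theorem}

Let $Y\subseteq X$ be nonempty. An upper set $R\neq Y$ of $Y$ splits the
rest of $Y$ into
\[
F_R:=M(Y\setminus R)\qquad\text{and}\qquad G_R:=Y\setminus(R\cup F_R).
\]
We say that $R$ is an \textbf{elite} of $Y$ if
\begin{enumerate}
\item[(E1)] $|R|\leq2\log(2|F_R|)$, and
\item[(E2)] every member of $R$ is strictly preferred to more than $|F_R|/4$
members of $F_R$.
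\end{enumerate}
The empty set is always an elite. By (E2), $F_R$ is a maximal antichain of
$Y$ whenever $R$ is an elite.

\head{Theorem 1.} \textsl{For every nonempty $Y\subseteq X$,
\begin{equation}\label{rec}
V(Y)=\max_R\bigl\{V(R)+2^{-|R|}|F_R|+2^{-|R|-|F_R|}V(G_R)\bigr\},
\end{equation}
where $R$ ranges over the elites of $Y$. A layering of $Y$ is optimal if and
only if, for some elite $R$ attaining this maximum, it consists of an
optimal layering of $R$, then the layer $F_R$, and then an optimal layering
of $G_R$.}

\bigskip

Choosing the empty elite at every step gives the canonical completion.
Theorem 1 thus identifies the only way in which a \textsl{bca} can depart
from that completion. Some maximal alternatives are held back so that a
small group, which dominates a much larger one, can be ranked first.

\head{Example 1.} Let $X$ consist of a chain $a_1\succ\dots\succ a_c$, an
antichain of $k$ alternatives below $a_c$, and an alternative $x$ comparable
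to no other. Every elite has the form $\{a_1,\dots,a_j\}$ with $0\leq j\leq
c$. For $c=1$, which is Example 7 of \cite{NO}, the two terms in \eqref{rec}
are $2+k/4$ and $1+(k+1)/2$, so holding $x$ back is strictly better exactly
when $k>2$. For general $c$, any $j<c$ gives a value of at most
$3+k2^{-c-1}$, while $j=c$ gives more than $1+k2^{-c}$. If $k=2^{c+2}$,
therefore, the optimal elite is the whole chain, and the undominated
alternative $x$ is ranked at the bottom. In particular, the logarithmic
order of the bound (E1) cannot be improved. $\square$

\subsection{The Number of Elites}

The recursion \eqref{rec} is useful for computation because it has few
terms.

\head{Theorem 2.} \textsl{Every nonempty $Y\subseteq X$ has $O(n^{12})$
elites. One can list them all, with an optimal layering of each, in time
$n^{O(1)}$.}

\bigskip

By (E2), an elite is covered by the sets $y^\uparrow\cap Y$, $y\in F_R$, and
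each of its members is covered by more than a quarter of them. The proof
rests on a general bound for the number of sets that can be covered in this
way (Lemma A.1).\footnote{That lemma is a relative of Shearer's inequality
\cite{CGFS}, which Friedgut and Kahn \cite{FK} and Grohe and Marx \cite{GM}
use to count objects by means of fractional covers. Marx \cite{Marx} applies
a related half-covering property in the design of algorithms. In our setting
the cover varies with the set being counted, and it is essential that this
costs only a factor $2^{O(k)}$ for sets of size $k$. Our listing procedure
follows the projection method of \cite{GM}.}

\section{Computing Best Complete Approximations}

\subsection{The Main Theorem}

A preference relation is given to an algorithm as an $n\times n$ table. All
our algorithms are deterministic.

\head{Theorem 3.} \textsl{Given a preference relation $\succsim$ on $X$ and
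an integer $b\geq2$, one can compute in time $2^{O(\sqrt
b\log^2b)}n^{O(1)}$ a complete preference relation $\trianglerighteq$ that
preserves all strict preferences of $\succsim$ and satisfies}
\[
D(\succsim,\trianglerighteq)\leq(1+2^{-b})\,\iota(\succsim).
\]

\medskip

With $\varepsilon=2^{-b}$, the first factor in the running time grows more
slowly than every positive power of $1/\varepsilon$. In particular, this is
a fully polynomial approximation scheme. The guarantee concerns the distance
itself, which may be exponentially smaller than the two quantities whose
difference appears in \eqref{dual}. Since distances are integers and
$\iota(\succsim)<2^{2n}$, the choice $b=2n$ gives an exact solution.

\head{Corollary 4.} \textsl{A best complete approximation of any preference
relation on $X$ can be computed in time $2^{O(\sqrt n\log^2n)}$.}

\subsection{Hardness of the Exact Problem}

A \textbf{forest order} is the partial order on the nodes of a rooted forest
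in which $x\succ y$ means that $x$ is a proper ancestor of $y$. Every forest
order is the Pareto ordering of two linear orders. Indeed, list the nodes in
depth-first order twice, visiting roots and siblings first from left to
right and then from right to left. Then $x$ precedes $y$ in both lists
exactly when $x\succ y$.

Recall that $\mathrm{FP}^{\mathrm{NP}}$ is the class of functions computable
in polynomial time with an NP oracle. Completeness for this class refers to
the metric reductions of Krentel \cite{Kr}, that is, polynomial-time
reductions that make one query. The Exponential Time Hypothesis (ETH)
implies that the satisfiability of 3-CNF formulas with $v$ variables and $m$
clauses cannot be decided in time $2^{o(v+m)}$; see \cite{IPZ}.

\head{Theorem 5.} \textsl{The following hold for arbitrary preference
relations, and remain true when the input is restricted to forest orders.}
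\begin{enumerate}
\item[(a)] \textsl{Deciding whether $\iota(\succsim)$ is at most a given
integer is NP-complete.}
\item[(b)] \textsl{Computing $\iota(\succsim)$ is
$\mathrm{FP}^{\mathrm{NP}}$-complete.}
\item[(c)] \textsl{Under ETH, a bca cannot be computed in time $2^{o(\sqrt
n)}$, and the task in Theorem 3 cannot be performed in time $2^{o(\sqrt
b)}n^{O(1)}$.}
\end{enumerate}

\medskip\noindent\textit{Remark.} Reversing a forest order gives a prefix
order, and the unique \textsl{bca} of a prefix order is its canonical
completion \cite[Proposition 10]{NO}. Reversal thus turns one of the easiest
cases of the problem into one of the hardest.

\bigskip

The forests in the proof of Theorem 5 have long chains. Unless
$\mathrm{P}=\mathrm{NP}$, this cannot be avoided.

\head{Proposition 6.} \textsl{If no $\succ$-chain has more than $h$
elements, a bca of $\succsim$ can be computed in time $n^{O(h)}$.}

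\section{Applications}

\subsection{Complete Approximation of Interval Orders}

A preference relation is an \textbf{interval order} if there are real
intervals $[l(x),u(x)]$, $x\in X$, such that $x\succ y$ iff $l(x)>u(y)$. It
is a \textbf{semiorder} if the intervals can be taken to have equal length.
After an increasing relabelling, we may assume that all endpoints lie in
$\{1,\dots,2n\}$. For integers $0\leq i<k\leq2n+1$, put
\[
X_{ik}:=\{x\in X:i<l(x)\text{ and }u(x)<k\},\qquad
n_{ik}:=|X_{ik}|,\qquad V_{ik}:=V(X_{ik}).
\]
Thus $X=X_{0,2n+1}$ and $V_{i,i+1}=0$.

\head{Proposition 7.} \textsl{For an interval order and $k\geq i+2$,
\[
V_{ik}=\max_{i<j<k}\bigl\{V_{jk}+2^{-n_{jk}}(n_{ik}-n_{ij}-n_{jk})
+2^{n_{ij}-n_{ik}}V_{ij}\bigr\}.
\]
The optimal layerings of $X_{ik}$ are exactly those that consist, for a
maximizing $j$, of an optimal layering of $X_{jk}$, then one layer formed by
the members of $X_{ik}$ whose intervals contain $j$, and then an optimal
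layering of $X_{ij}$.}

\pf For each $j$, the construction in the statement gives a layering of
$X_{ik}$ whose value is the expression in braces. Conversely, suppose
$X_{ik}\neq\varnothing$, and decompose an optimal layering of it into $R$,
$F_R$ and $G_R$ as in Theorem 1. Let $j:=\max\{l(y):y\in F_R\}$. As $F_R$ is
an antichain, all its intervals contain $j$. Each member of $R$ is strictly
preferred to a member of $F_R$, so $R\subseteq X_{jk}$. Each member of $G_R$
is strictly worse than a member of $F_R$, so $G_R\subseteq X_{ij}$. Since
$R$, $F_R$ and $G_R$ partition $X_{ik}$, the layering has the stated form.
$\blacksquare$

\bigskip

In words, every \textsl{bca} of an interval order is obtained by choosing a
utility level, declaring indifferent all alternatives that might have that
utility, and proceeding separately above and below it. The table $(V_{ik})$
and its maximizers, which describe all \textsl{bca}s, are computed with
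$O(n^3)$ arithmetic operations on numbers of $O(n)$ bits.\footnote{Gijswijt,
Jost and Queyranne \cite{GJQ} use a recursion of the same shape to partition
interval graphs into cliques. There the cost of a clique does not depend on
its position. Here the existence of a layer at which the problem splits
comes from Theorem 1.}

\subsection{The Most Indecisive Preferences}

To compare indecisiveness across alternative spaces of different sizes, it
is suggested in \cite{NO} that $\iota$ be divided by the \textbf{covering
radius}
\[
\rho_n:=\max\{\iota(\succsim):\ \succsim\text{ is a preference relation on }X\}.
\]
A \textbf{star} consists of a \textit{center} and a possibly empty antichain
of \textit{leaves} below it. Let $\mathsf S(n,k)$ be the partial order
formed by $k$ mutually incomparable stars whose sizes add up to $n$ and
differ by at most one.

\head{Theorem 8.} \textsl{Let $q$ be the integer nearest to $\sqrt n$,
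increased by one if $n\in\{2,6,11,12,20\}$, and let $d:=\lceil n/q\rceil$.
Then $\rho_n=2^{n-2}(n-\lambda_n)$, where $\lambda_n$ is as follows.}
\begin{enumerate}
\item[(a)] \textsl{If $n=q^2+1$ and $q\geq8$, then
\[
\lambda_n=q+\tfrac12+q(q-1)2^{1-q}+2^{2-n},
\]
and $\rho_n$ is attained by $\mathsf S(q^2,q)$ with one more alternative
placed below one of its leaves.}
\item[(b)] \textsl{In all other cases,
\[
\lambda_n=\max\bigl\{q+(n-q)2^{1-q},\ d+(n-q-d+1)2^{2-q-d}\bigr\},
\]
and $\rho_n$ is attained by $\mathsf S(n,q)$.}
\end{enumerate}

\medskip

For $n=2,\dots,10$, the covering radii are $0,1,4,12,36,96,240,576$ and
$1344$. In general, $\rho_n=2^{n-2}(n-\sqrt n+O(1))$. An extremal agent
sorts the alternatives into about $\sqrt n$ categories, knows the best item
in each, and can make essentially no other comparison.

\section{Future Research}

Our bound on the number of elites is generous, and the polynomial factor in
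Theorem 3 is correspondingly large. The true order of that number matters
for any practical implementation. It would also be of interest to close the
logarithmic gap between the exponents in Theorems 3 and 5. Finally, the
remaining question of \cite{NO}, which concerns infinite alternative spaces,
is not addressed here.

\section{Proofs}

\subsection{Proof of Theorem 1}

For any upper set $R\neq Y$, a layering of $R$, followed by $F_R$ and by a
layering of $G_R$, is a layering of $Y$. Its value is at most the expression
in braces in \eqref{rec}, with equality exactly when the layerings of $R$
and $G_R$ are optimal. It is therefore enough to show that every optimal
layering $(N_1,\dots,N_h)$ of $Y$ has this form for some elite $R$.

We always have $N_i\subseteq M(N_i\cup\dots\cup N_h)$, with equality for
$i=h$. Let $s$ be the first index at which equality holds, and put
$R:=N_1\cup\dots\cup N_{s-1}$ and $F:=N_s=F_R$. If $s=1$ we are done, so
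assume $s>1$.

\medskip\noindent\textit{Step 1: moving an alternative up.} Fix $i<s$, and
rescale the weights so that the members of $N_i$ have weight 1. Let $E_i$ be
the total rescaled weight of $N_{i+1}\cup\dots\cup N_s$. Choose $x\in
M(N_i\cup\dots\cup N_h)\setminus N_i$, say $x\in N_j$, and let
$\omega\leq\frac12$ be its weight. We have $j\leq s$, for otherwise $x$
would belong to $M(N_s\cup\dots\cup N_h)=N_s$.

Moving $x$ to $N_i$ gives another layering. The weight of $x$ becomes 1, the
other weights in $N_{i+1}\cup\dots\cup N_j$ are halved, and nothing else
changes. By optimality, $1-\omega\leq(E_i-\omega)/2$. Therefore
\begin{equation}\label{up}
E_i\geq2-\omega\geq\tfrac32\qquad\text{and}\qquad
E_i-1\geq\tfrac12(E_i-\omega).
\end{equation}

\medskip\noindent\textit{Step 2: proof of} (E1). Let $v_i$ be the value of
$(N_i,\dots,N_s)$ as a layering of its union. For $i<s$ and $a:=|N_i|$, we
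have $v_i=a+E_i$ and $v_{i+1}=2^aE_i$. We claim that
\[
v_{i+1}-2\geq2^{a/2}(v_i-2).
\]
The difference of the two sides increases with $E_i$, so by \eqref{up} it
suffices to check that $\frac32 2^a-2\geq2^{a/2}(a-\frac12)$. This is
immediate for $a=1,2,3$, and for $a\geq4$ the number $2^a$ lies between the
two sides. Since $v_1-2\geq\frac12$ and $v_s=|F|$, iteration gives
$|F|-2\geq2^{|R|/2-1}$. This implies (E1).

\medskip\noindent\textit{Step 3: proof of} (E2). By transitivity, it is
enough to consider a $z\in R$ that is strictly preferred to no member of
$R$. Let $z\in N_i$, and use the notation of Step 1 for this $i$. Put
$Z:=\{y\in F:z\succ y\}$, and let $\phi$ be the common weight of the members
of $F$.

Remove $z$ from $N_i$, and replace $F$ by the two layers $(F\setminus
Z)\cup\{z\}$ and $Z$, in this order. By the choice of $z$, the result is a
layering. The weight of $z$ changes from 1 to $2\phi$. The weights in
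$(N_{i+1}\cup\dots\cup N_s)\setminus Z$ double, the set $Z$ loses at most
$\phi|Z|$, and all other weights stay the same. Optimality gives
\[
(2\phi-1)+(E_i-\phi|Z|)-\phi|Z|\leq0.
\]
Now $E_i-\omega$ is at least the weight of $F\setminus\{x\}$, so \eqref{up}
yields
\[
2\phi|Z|\geq2\phi+\tfrac12(E_i-\omega)\geq2\phi+\tfrac12\phi(|F|-1).
\]
Hence $|Z|\geq(|F|+3)/4$. $\blacksquare$

\subsection{Proof of Theorem 2}

Let $A_1,\dots,A_m$ be subsets of $\{1,\dots,N\}$, where $m\geq1$. Call a
set $S\subseteq\{1,\dots,N\}$ \textbf{supported} if there is a probability
distribution on $\{j:A_j\subseteq S\}$ under which $\Pr(z\in
A_j)\geq\frac14$ for every $z\in S$.

\head{Lemma A.1.} \textsl{There are at most $(2^km)^4$ supported sets of
size $k$. The supported sets of size at most $k$ can be listed in time
polynomial in $2^k$, $m$ and $N$.}

\pf Let $\mathcal S$ be the family of supported sets of size $k$, and
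suppose $K:=|\mathcal S|>0$. Write each $S\in\mathcal S$ as an increasing
sequence $(z_1,\dots,z_k)$. Among the members of $\mathcal S$ that begin
with $z_1,\dots,z_{i-1}$, let $\pi_i(S)$ be the proportion whose next term
is $z_i$. Then $\prod_i\pi_i(S)=1/K$.

Draw $j$ from a distribution that supports $S$, and let $I:=\{i:z_i\in
A_j\}$. The expectation of $\sum_{i\notin I}\log(1/\pi_i(S))$ is at most
$\frac34\log K$. We can therefore assign to $S$ a label $(I,j)$ such that
\[
\{z_i:i\in I\}=A_j\qquad\text{and}\qquad\prod_{i\notin I}\pi_i(S)\geq K^{-3/4}.
\]
Fix a label $(I,j)$ that is used, and generate a random sequence term by
term as follows. The positions in $I$ receive the elements of $A_j$ in
increasing order. At a position $i\notin I$, copy the $i$th term of a
uniformly chosen member of $\mathcal S$ that extends the sequence so far,
and stop if there is none. A set $S$ with label $(I,j)$ is generated with
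probability $\prod_{i\notin I}\pi_i(S)$. Hence at most $K^{3/4}$ sets have
this label. There are at most $2^km$ labels, so $K\leq2^kmK^{3/4}$, which is
the first assertion.

For $t=0,\dots,N$, let $\mathcal S_t$ consist of the subsets of
$\{1,\dots,t\}$ of size at most $k$ that are supported with respect to the
sets $A_j\cap\{1,\dots,t\}$. By the first assertion, $|\mathcal
S_t|\leq2(2^km)^4$. If $S\in\mathcal S_t$, the same distribution shows that
$S\setminus\{t\}\in\mathcal S_{t-1}$. Starting from $\mathcal
S_0=\{\varnothing\}$, we thus obtain $\mathcal S_t$ by testing $S$ and
$S\cup\{t\}$ for each $S\in\mathcal S_{t-1}$. Each test is a linear
feasibility problem of polynomial size. $\blacksquare$

\bigskip

Apply the lemma to the sets $A_y:=y^\uparrow\cap Y$, $y\in Y$. If $R$ is an
elite, then $A_y\subseteq R$ for every $y\in F_R$, and by (E2) the uniform
distribution on $F_R$ supports $R$. By (E1), $2^{|R|}\leq4n^2$. So the
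elites are among $O(n^{12})$ sets that can be listed in polynomial time, and
each of these can be checked against the definition. Finally, every nonempty
$S\subseteq R$ satisfies
\[
V(S)=\max\bigl\{|A|+2^{-|A|}V(S\setminus A):\varnothing\neq A\subseteq M(S)\bigr\}.
\]
This recursion finds an optimal layering of $R$ in time
$3^{|R|}n^{O(1)}=n^{O(1)}$. $\blacksquare$

\subsection{Proofs of Theorem 3 and Proposition 6}

Define an acyclic directed graph $\Gamma$ on the upper sets of $X$. For
every upper set $T\neq X$ and every elite $R$ of $X\setminus T$, there is an
arc
\[
T\longrightarrow T\cup R\cup F_R\qquad\text{of length}\qquad
2^{-|T|}\bigl(V(R)+2^{-|R|}|F_R|\bigr),
\]
where $F_R$ is taken in $X\setminus T$. A path from $\varnothing$ to $T$
describes a layering of $T$ whose value is the length of the path. By
Theorem 1, a longest path from $\varnothing$ to $X$ describes a
\textsl{bca}. By Theorem 2, the arcs leaving any given vertex can be
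computed in polynomial time.

Every arc leaving $T$ adds all of $M(X\setminus T)$ to $T$. If no chain has
more than $h$ elements, every path therefore has at most $h$ arcs, and we
can inspect all paths from $\varnothing$ in time $n^{O(h)}$. This proves
Proposition 6.

For Theorem 3 we need to count the small vertices that can be reached from
$\varnothing$. The following is an order-theoretic analogue of a bound of
Fomin and Villanger \cite{FV} on connected sets with few neighbors.

\head{Lemma A.2.} \textsl{Any $Y\subseteq X$ has at most $\binom{a+c}{a}$
upper sets $T$ with $|T|=a$ and $|M(Y\setminus T)|=c$.}

\pf A theorem of Bollob\'as \cite{Bo} says that a family of pairs of sets
$(A_i,B_i)$ with $|A_i|=a$ and $|B_i|=c$, in which $A_i\cap B_j=\varnothing$
exactly when $i=j$, has at most $\binom{a+c}{a}$ members. The pairs
$(T,M(Y\setminus T))$ form such a family. Indeed, if $T\neq T'$ are upper
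sets of the same size, a maximal element of $T\setminus T'$ lies in $T\cap
M(Y\setminus T')$. $\blacksquare$

\head{Lemma A.3.} \textsl{For any $Y\subseteq X$ and any integer $L\geq2$, a
layering of $Y$ with value at least $V(Y)-n2^{-L}$ can be computed in time
$2^{O(\sqrt L\log^2L)}n^{O(1)}$.}

\pf By restricting $\succsim$, we may assume $Y=X$. Call a vertex $T$ of
$\Gamma$ \textit{small} if $|T|\leq L$. Explore $\Gamma$ from $\varnothing$,
computing all arcs that leave small vertices and no others. Take a longest
path from $\varnothing$ in the explored graph, and extend its layering
arbitrarily to $X$.

Consider a longest path from $\varnothing$ to $X$ in $\Gamma$, and cut it at
its first vertex that is either $X$ or not small. The initial part lies in
the explored graph. Each alternative it omits has weight less than $2^{-L}$.
This proves the bound on the value.

For the running time, it suffices to count the small vertices reachable from
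$\varnothing$. Call $T$ \textit{narrow} if $|M(X\setminus T)|\leq\sqrt L$.
By Lemma A.2, there are $2^{O(\sqrt L\log L)}$ small narrow vertices. An arc
that ends at a small vertex has $|F_R|\leq L$, and so $|R|\leq2\log(2L)$ by
(E1). By Lemma A.2 applied to $X\setminus T$, at most $2^{O(\log^2L)}$ such
arcs leave any vertex $T$.

An arc that leaves a vertex that is not narrow adds more than $\sqrt L$
alternatives. Given a path from $\varnothing$ to a small vertex, consider
its part after its last narrow vertex, or the whole path if it has none.
This part has at most $1+\sqrt L$ arcs. Hence the number of reachable small
vertices is at most
\[
2^{O(\sqrt L\log L)}\cdot\bigl(2^{O(\log^2L)}\bigr)^{1+\sqrt L}
=2^{O(\sqrt L\log^2L)}.\quad\blacksquare
\]

\medskip

It remains to turn this additive guarantee into a relative one. Let
$L:=b+1+\lceil\log n\rceil$. For $t=0,\dots,n$, the set
$T_t:=\{x\in X:|x^\uparrow|<t\}$ is an upper set. Layer it by increasing
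values of $|x^\uparrow|$, and append the layering of $X\setminus T_t$ given
by Lemma A.3. The algorithm returns the best of these $n+1$ candidates. Its
running time is as claimed, because $L=O(b)$ if $b\geq\log n$, while
$2^{O(\sqrt L\log^2L)}=n^{O(1)}$ otherwise.

Let $\delta:=2^{1-n}\iota(\succsim)$, and let $p$ refer to an optimal
layering of $X$. If $\delta=0$, then $p(x)=|x^\uparrow|$ for all $x$ by
\eqref{dist}, and the candidate with $t=n$ is optimal. Otherwise
$\delta\geq2^{1-n}$. Let $t$ be the least nonnegative integer with
$2^{-t-1}\leq\delta$; then $t\leq n$.

Suppose $x\in T_t$ and $p(x)>|x^\uparrow|$. Then $t\geq1$, and $x$ alone
contributes at least $2^{-|x^\uparrow|-1}\geq2^{-t}>\delta$ to the sum in
\eqref{dist}, which is impossible. So $p(x)=|x^\uparrow|<t$ on $T_t$, while
$p(x)\geq|x^\uparrow|\geq t$ outside $T_t$. The optimal layering therefore
begins with our layering of $T_t$. As $\delta>0$, there is a next layer, and
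its members show that $|T_t|\geq t$. The value of candidate $t$ thus falls
short of $V(X)$ by at most
\[
2^{-t}n2^{-L}\leq2^{-t-1}2^{-b}\leq2^{-b}\delta.
\]
In view of \eqref{dist}, this proves Theorem 3. $\blacksquare$

\subsection{Proof of Theorem 5}

By \eqref{dist}, the distance from $\succsim$ to a given layering is
computable in polynomial time. So the problem in (a) is in NP, and binary
search puts $\iota$ in $\mathrm{FP}^{\mathrm{NP}}$.

Let $C_1,\dots,C_m$ be clauses in the variables $\xi_1,\dots,\xi_v$, where
$m,v\geq1$. Each clause has exactly three occurrences of literals, with
repetitions allowed. The \textit{pattern} of a truth assignment is the
vector $\sigma\in\{0,1\}^m$ that records which clauses it satisfies. We
build a forest whose value reveals the lexicographically largest pattern.

\head{The Forest.} Put $r:=v+m$, $B:=100r$ and $e_j:=4(v+j)$. Roots have
depth 1.
\begin{enumerate}
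\item Take $3B$ paths with $4r+1$ nodes each.
\item For each $i$ and each of the literals $\xi_i$ and $\neg\xi_i$, take a
path with $4i$ nodes. Its last node is the \textit{switch} of that literal.
\item For each occurrence of a literal $\ell$ in a clause $C_j$, hang two
new paths from the switch of $\ell$ and two from the switch of $\neg\ell$,
all ending at depth $e_j$. Attach $4B$ and $0$ new leaves to the ends of the
first two, and $2B$ new leaves to the end of each of the other two.
\item Attach new leaves to each switch until it has exactly $4B$ children.
\end{enumerate}
Call the leaves attached in (3) and (4) \textit{pendants}. There are at most
$24Br$ of them, and the other nodes are covered by at most $3B+12r$ paths.
Hence the number of nodes is $n\leq44Br\leq B^2$. Call a node \textit{heavy}
if it has $4B$ children. Every other node has at most $2B$ children. The two
switches of a variable have equally many descendants at each depth.

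\head{Claim.} \textsl{Let $Y$ be obtained from the forest by deleting an
upper set, and suppose $Y$ has $w\geq3B$ roots. Any elite $R$ that attains
the maximum in \eqref{rec} is empty or consists of one heavy root. It is
empty if $w\geq5B$. It is nonempty if some root is heavy and no root is a
pendant.}

\medskip\textit{Proof of Claim.} Let $k:=|R|$, and let $c\leq4Bk$ be the
total number of children of members of $R$. Then $k+|F_R|=w+c$. Since
$B^22^{-3B}<1$, \eqref{rec} gives
\begin{equation}\label{loc}
w\leq V(Y)<k+2^{-k}(w+c-k)+1.
\end{equation}
By (E1) and $B\geq200$, we have $k+1\leq3+4\log B<B/4$. If $k\geq2$, the
right-hand side of \eqref{loc} is less than $B/4+w/4+2B\leq w$, a
contradiction. If $k=1$, then \eqref{loc} gives $c>w-3$, so the member of
$R$ is heavy and $w<5B$. If $k=0$ and some root is heavy, placing that root
alone in the first layer shows that $1+(w-1+4B)/2\leq V(Y)<w+1$. Then
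$w>4B-1>3B+12r$, so some root is a pendant. $\blacksquare$

\head{Optimal Layerings.} By Theorem 1, an optimal layering is produced in
\textit{rounds}, each of which removes an elite $R$ and the layer $F_R$ from
the remaining forest. By induction, the Claim applies in rounds
$1,\dots,4r+1$, because each round removes exactly one node from each path
in (1). After these rounds nothing is left. Say that $z$ is
\textit{promoted} if $R=\{z\}$ in some round. Only heavy nodes are promoted.
The children of a promoted node are removed in the same round as their
parent, and the children of any other node are roots in the next round.
Consequently, a node of depth $t$ with $a$ promoted proper ancestors is
removed in round $t-a$.

It follows that the switches of $\xi_i$ are roots in round $4i$. A path end
built for $C_j$ is a root in round $e_j-1$ if its switch was promoted, and
in round $e_j$ otherwise. So heavy nodes can be roots only in rounds $4i$,
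$e_j-1$ and $e_j$, and pendants only in rounds $4i+1$, $e_j$ and $e_j+1$,
where $i\leq v$ and $j\leq m$. The Claim now determines what happens.

In round $4i$, exactly one switch of $\xi_i$ is promoted. Declare its
literal true. In round $e_j-1$, the heavy roots correspond to the
occurrences of true literals in $C_j$, so a promotion takes place exactly
when $C_j$ is satisfied. Each of the three occurrences in $C_j$ has $4B$
pendants whose parents are removed in that round, whichever value its
variable has. At most $4B$ of these $12B$ pendants leave in the same round.
Round $e_j$ therefore starts with at least $8B$ roots, and has no promotion.

Thus every optimal layering arises from a truth assignment together with a
choice of one true occurrence in each satisfied clause. Conversely, any such
data prescribe a sequence of promotions, and hence a layering.

\head{Their Values.} First carry out only the promotions of switches. By the
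symmetry between the two switches of each variable, the sizes of the
resulting layers do not depend on the assignment. Let $W$ be the value of
this layering. Let $g_j$ and $g_j'$ be the sizes of its layers from rounds
$e_j-1$ and $e_j$, and let $p_j$ be the number of nodes before the first of
these. We have $3B\leq g_j\leq3B+12r$ and $p_{j+1}\geq p_j+3B$.

A promotion for $C_j$ replaces the layer sizes $(g_j,g_j')$ by
$(1,g_j-1+4B,g_j'-4B)$, and affects no other layer. It adds to the value an
amount $\gamma_j$ that depends only on $j$, and
\[
\bigl|2^{p_j}\gamma_j-\tfrac12(4B+1-g_j)\bigr|\leq B^22^{-3B}<1.
\]
Hence $1\leq2^{p_j}\gamma_j\leq B$, and so $0<\gamma_{j+1}<\gamma_j/2$. An
assignment with pattern $\sigma$ gives the value $W+\sum_j\sigma_j\gamma_j$,
and each $\gamma_j$ exceeds the sum of all later ones. We conclude that
\[
V(X)=W+\sum_{j=1}^m\sigma_j^*\gamma_j,
\]
where $\sigma^*$ is the lexicographically largest pattern. The numbers $W$
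and $\gamma_j$ are computable in polynomial time. By \eqref{dual},
$\sigma^*$ can be recovered from $\iota(\succsim)$ in polynomial time.

The clauses are simultaneously satisfiable iff $V(X)\geq W+\sum_j\gamma_j$,
which proves (a). Since $n=O(r^2)$, an exact algorithm with running time
$2^{o(\sqrt n)}$ would decide satisfiability in time $2^{o(r)}$. Together
with the choice $b=2n$, this proves (c).

For (b), we use Krentel's theorem \cite{Kr} that computing the
lexicographically largest satisfying assignment of a Boolean formula, or
reporting that there is none, is $\mathrm{FP}^{\mathrm{NP}}$-complete. Using
auxiliary variables, convert the formula into clauses with three literals
whose satisfying assignments project onto those of the formula. Then append
the clauses $\xi_i\vee\xi_i\vee\xi_i$ for the original variables, in order.
The first part of $\sigma^*$ tells whether the formula is satisfiable. If it
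is, the second part is the required assignment. $\blacksquare$

\subsection{Proof of Theorem 8}

The case $n=2$ is trivial, so let $n\geq3$. For a preference relation
$\succsim$, put
\[
\lambda:=n-2^{2-n}\iota(\succsim)=n-2\sum_{x\in X}2^{-|x^\uparrow|}+2V(X).
\]
We must show that the least possible $\lambda$ is $\lambda_n$. Write
\[
\alpha_k:=k+(n-k)2^{1-k},\qquad\beta:=d+(n-q-d+1)2^{2-q-d}.
\]
Note that $2\leq q<n\leq q(q+1)$, so $2\leq d\leq q+1$. If $d\leq q$, then
$\beta\leq\alpha_q$. Also,
\begin{equation}\label{mono}
\alpha_{k+1}\geq\alpha_k\qquad\text{iff}\qquad n\leq2^k+k-1.
\end{equation}

\head{The Extremal Orders.} Consider $\mathsf S(n,q)$, for which
$\lambda=2V(X)-q$. By (E2), an elite consists of $j\leq3$ centers, because
different centers have disjoint sets of leaves. If these centers have $\ell$
leaves in all, the corresponding term of \eqref{rec} is
\[
v(j,\ell):=j+2^{-j}(\ell+q-j)+2^{-q-\ell}(n-q-\ell).
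\]
For $j=q$ this equals $v(0,0)$. For $2\leq j<q$, the bound $\ell\leq jq$
gives
\[
v(j,\ell)-v(0,0)\leq-(q-j)(1-2^{-j})+jq(2^{-j}-2^{-q}).
\]
The right-hand side is $\frac32-\frac q4-q2^{1-q}$ for $j=2$, and
$\frac{21}8-\frac q2-3q2^{-q}$ for $j=3$. It is nonpositive for $q>j$; this
is clear if $q\geq6$ and is checked directly for smaller $q$. For $j=1$ we
have $\ell\in\{d-2,d-1\}$, and
\[
v(1,d-1)-v(1,d-2)=\tfrac12-(n-q-d+3)2^{1-q-d}\geq0,
\]
because $n-q-d+3\leq(q-1)(d-1)+2\leq2^{q+d-2}$. Both $v(0,0)$ and $v(1,d-1)$
are values of layerings, so $V(X)$ is the larger of them. That is,
$\lambda=\max\{\alpha_q,\beta\}$.

Next consider the order in (a), for which $\lambda=2V(X)-q+\frac12$. For any
elite $R$, the set $F_R$ meets all $q\geq8$ components. By (E2), $R$ again
consists of $j\leq3$ centers. If $j\geq1$, its term in \eqref{rec} is at
most
\[
j+2^{-j}\bigl(j(q-2)+q\bigr)+q(q-1)2^{-q-1}\leq q+q(q-1)2^{-q-1}.
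\]
If $j=0$, the only elite of $G_R$ is empty, again by (E2), and the term
equals $q+q(q-1)2^{-q}+2^{1-n}$. This is the maximum, and it gives the value
of $\lambda$ stated in (a).

\head{Two Lower Bounds.} Now let $\succsim$ minimize $\lambda$, so that
$\iota(\succsim)>0$. Let $k:=|M(X)|$. If $k=1$, moving the top alternative
below all others would double $\iota$, by \eqref{dual}. Hence $k\geq2$.

With each $a\in M(X)$ associate the star
$\{a\}\cup\{x:x^\uparrow=\{a\}\}$. Let $s$ be the largest size of these
stars, and let $r$ be the number of alternatives in none of them. Then
$r\geq n-ks$. Each of these $r$ alternatives has $|x^\uparrow|\geq2$, so
$\lambda\geq2V(X)-k+r/2$.

A layering that begins with all centers, followed by all leaves, gives
\begin{equation}\label{A}
\lambda\geq k+\tfrac r2+(n-k-r)2^{1-k}+r2^{2-n}\geq\alpha_k.
\end{equation}
Another layering begins with the center of a largest star, continues with
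its leaves together with the other centers, and then takes the remaining
$n-r-k-s+1\geq0$ leaves. It gives
\begin{equation}\label{B}
\lambda\geq s+\tfrac r2+(n-r-k-s+1)2^{2-k-s}.
\end{equation}
We show that these bounds imply $\lambda\geq\lambda_n$. For $n\geq31$ we
have $q\geq6$ and $q(q-1)<n\leq q(q+1)$, and \eqref{mono} shows that
$\alpha_q\leq\alpha_{q+1}\leq\cdots$.

\medskip\noindent\textit{Case 1: $n\leq30$.} Here $q=2,3,4,5$ on the ranges
$3$--$5$, $6$--$10$, $11$--$19$ and $20$--$30$, respectively. By
\eqref{mono} and \eqref{A}, $\lambda\geq\alpha_k\geq\alpha_q$. It remains to
check that $\beta\leq\alpha_q$ when $d=q+1$. In that case
\[
\alpha_q-\beta=(n-q)2^{1-q}-1-(n-2q)2^{1-2q}.
\]
For fixed $q$ this increases with $n$, and it is positive at $n=q^2+1$ for
$q=2,3,4,5$.

\medskip\noindent\textit{Case 2: $n\geq31$ and $n\leq q^2$.} Here
$\lambda_n=\alpha_q<q+1$. Suppose $\lambda<\alpha_q$. Then $k\leq q-1$ by
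\eqref{A}, and $s+r/2<q+1$ by \eqref{B}. Also $r\geq n-ks\geq1+(q-1)(q-s)$,
which rules out $s<q$. So $s=q$ and $r=1$, and this forces $k=q-1$ and
$n=q(q-1)+1$. With $\eta:=(q-1)^22^{1-q}$, the bounds \eqref{A} and
\eqref{B} give $\lambda\geq q-\frac12+2\eta$ and $\lambda\geq q+\frac12$.
Their average is $\lambda\geq q+\eta=\alpha_q$, a contradiction.

\medskip\noindent\textit{Case 3: $n\geq31$ and $n>q^2$.} Here
$\beta=q+1+(n-2q)2^{1-2q}$, so $q+1<\beta<q+\frac98$ and
$\beta\leq\alpha_{q+1}$. Suppose $\lambda<\max\{\alpha_q,\beta\}$. Then
$k\leq q$ by \eqref{A}. Moreover, $\lambda<\beta$. For $q\geq7$ this holds
because $\alpha_q<q+1$. For $q=6$ it holds because
$\lambda\geq\alpha_k\geq\alpha_6$ by \eqref{mono}.

Since $s+r/2$ is a multiple of $\frac12$, \eqref{B} gives $s+r/2\leq q+1$.
If $s=q+1$, then $r=0$, and \eqref{B} with $k\leq q$ gives
$\lambda\geq\beta$. So $s\leq q$, and
\[
r\geq n-ks\geq1+q(q-s)+s(q-k).
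\]
Together with $s+r/2\leq q+1$, this forces $s=k=q$ and $r\in\{1,2\}$. If
$r=2$, then \eqref{A} gives $\lambda\geq q+1+(n-q-2)2^{1-q}\geq\beta$. Hence
$r=1$ and $n=q^2+1$, and \eqref{A} reads
\[
\lambda\geq q+\tfrac12+q(q-1)2^{1-q}+2^{2-n}.
\]
For $q=6,7$ the right-hand side exceeds $q+\frac98>\beta$, a contradiction.
For $q\geq8$ it is the number in (a), and it is less than $q+1<\beta$.

So $\lambda\geq\max\{\alpha_q,\beta\}$ unless $n=q^2+1$ with $q\geq8$, and
for these exceptional $n$, $\lambda$ is at least the number in (a). The
orders evaluated above attain these bounds. $\blacksquare$

\end{document}
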